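\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{prop}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\st}{\mathrm{st}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Fillings via subgroups}
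\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $G$ be a compact connected Lie group of rank at least two
  and dimension at least three.
  We prove that the interior of every symplectically aspherical filling
  of the unit cotangent bundle of $G$ is diffeomorphic to $T^*G$.
  If $G$ is simple or has torsion-free fundamental group,
  the filling itself is diffeomorphic to the unit co-disc bundle.
\end{abstract}

\subjclass[2020]{57R17; 32Q65, 53D35, 57R80, 57T10}

\maketitle


\section{Introduction\label{sec:intro}}

A compact connected symplectic manifold $(W,\omega)$ is a (strong)
{\bf symplectic filling} of a co-oriented contact manifold $(M,\xi)$
if $\partial W=M$ as oriented manifolds and, near $M$,
the form $\omega$ has a primitive that restricts
to a positive contact form for $\xi$.
The filling is {\bf symplectically aspherical}
if $\omega$ vanishes on $\pi_2W$, a condition that rules out blow-ups.
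The unit cotangent bundle of a closed manifold is always filled
by the co-disc bundle.
It is an open problem to decide for which base manifolds
this is the only aspherical filling up to diffeomorphism,
see the introductions of \cite{gkz23,ko26}.

Several of the known cases are Lie groups.
Wendl \cite{wen10} settled $T^2$.
The higher-dimensional tori are due to
Bowden--Gironella--Moreno \cite{bgm22}
and Geiges--Kwon--Zehmisch \cite{gkz23},
and \cite{gkz23} also covers products of $T^2$
with unitary groups and spheres.
Odd-dimensional spheres, among them $\SU(2)$, are the subject of
Kwon--Zehmisch \cite{kz19},
Bimmermann--Stratmann--Zehmisch \cite{bsz25}
and Kwon--Oba \cite{ko26}.
Zhou \cite{zhou26} recently treated Liouville fillings
for real projective spaces, among them $\SO(3)$.
To our knowledge the problem was open for
every simple group of rank greater than one, starting with $\SU(3)$.
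This note deals with all compact connected Lie groups
other than $S^1$, $T^2$, $\SU(2)$ and $\SO(3)$.

We use the degree method of \cite{mcd91,bgz19}
together with an idea from \cite{bsz25}:
control bubbling by a complex hypersurface whose complement
carries a plurisubharmonic function fitted to the filling.
Every subgroup $K$ isomorphic to $S^1$ or $\SU(2)$
provides such a hypersurface, and we let $K$ vary.
Comparing different circles determines the fundamental group,
in the spirit of \cite{bgm22,gkz23}.
For $K\cong\SU(2)$ the degree method is obstructed by an Euler class.
This class vanishes once $K$ survives in the homology of the filling,
which we prove by moving $K$ through its conjugacy class.
These last two steps were suggested by the dilations of
Seidel--Solomon \cite{ss12} and by Hepworth's computation \cite{hep10}
of the string topology of Lie groups, but no Floer theory is needed.

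Let $G$ be a compact connected Lie group
of rank at least $2$ and dimension $n\geq3$.
Denote by $\xi$ the canonical contact structure on $M=ST^*G$,
and by $W_{\!\st}=DT^*G$ the {\bf standard filling}.
Left translation identifies $M$ with $G\times S^{n-1}$.
For any filling $W$ we write
\[
\iota\co G\lra G\times\{\mathrm{pt}\}\subset M\subset W
\]
for the inclusion.

\begin{thmintr}
\label{thm:main}
Let $(W,\omega)$ be a symplectically aspherical filling of $(M,\xi)$.
\begin{itemize}
\item[(a)] The map $\iota\co G\ra W$ is a homotopy equivalence.
\item[(b)] The interior of $W$ is diffeomorphic to $T^*G$.
\item[(c)] If $\pi_1G$ is torsion-free, cyclic, or $\Z_2\oplus\Z_2$,
then $W$ is diffeomorphic to $W_{\!\st}$.
\end{itemize}
\end{thmintr}

Part (c) applies to all simply connected groups, all simple groups
and all unitary groups in this range.
For the remaining fundamental groups,
$W$ differs from $W_{\!\st}$ by an $h$-cobordism
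whose Whitehead torsion we do not determine.


\section{From circles to diffeomorphism type\label{sec:circles}}

Fix a symplectically aspherical filling $(W,\omega)$ of $(M,\xi)$
and put $\Pi=\pi_1G$.
In this section we construct the caps
and reduce Theorem \ref{thm:main}
to part (a) for simply connected groups.


\subsection{Characterisation via $h$-cobordism\label{subsec:hcob}}

We deduce (b) and (c) from (a), starting as in \cite{bgz19,kz19}.
A collar of $M$ in $W$ has the form $G\times S^{n-1}\times(0,1]$.
A small $n$-disc in $S^{n-1}\times(0,1)$ gives a copy
$W_0=G\times D^n$ of $W_{\!\st}$ in $\Int(W)$.
Set $Y=W\setminus\Int(W_0)$.
As $n\geq3$, the spaces $\partial W_0$, $M$, $Y$ and $W$
all have fundamental group $\Pi$.
By (a) and excision, $H_*(Y,\partial W_0;\Z\Pi)=0$,
and by duality $H_*(Y,M;\Z\Pi)=0$.
So $Y$ is an $h$-cobordism of dimension $2n\geq6$.
By \cite{sta65}, $Y\setminus M$ is diffeomorphic to
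$\partial W_0\times[0,1)$. This proves (b).

For (c) we show that the Whitehead torsion $\tau$
of $(Y,\partial W_0)$ is trivial.
If $\Pi$ is free abelian, its Whitehead group vanishes.
If $\Pi$ is finite cyclic or $\Z_2\oplus\Z_2$,
the Whitehead group is $(\Z\Pi)^{\times}/\pm\Pi$, see \cite{oli88},
so we may regard $\tau$ as a unit $\sum\tau_{\gamma}\gamma$.

Let $\psi$ be a non-trivial character of $\Pi$.
The deck transformations of the universal cover of $G$
are translations, hence homotopic to the identity.
Therefore $G\times S^{n-1}$ is acyclic with coefficients in $\C_{\psi}$.
Thus $M$ and $\partial W_0$ have Reidemeister torsions at $\psi$,
and these have the same modulus.
Since $\dim Y$ is even, the torsion of $(Y,M)$ is $\bar{\tau}^{-1}$
by the duality theorem \cite[\S10]{mil66}.
Computing the Reidemeister torsion of $Y$ from either end gives
$|\psi(\tau)|=|\psi(\tau)|^{-1}$.
So $|\psi(\tau)|=1$, and this also holds for the trivial character.
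By Parseval's identity $\sum\tau_{\gamma}^2=1$,
that is, $\tau\in\pm\Pi$.
The $s$-cobordism theorem now yields (c).


\subsection{Completion\label{subsec:completion}}

Choose a bi-invariant metric on $G$.
Each element of the complexification $G^c$ can be written uniquely as
$g\exp(\rmi\eta)$ with $g\in G$ and $\eta\in\mathfrak g$.
The function $f=\frac12|\eta|^2$ is strictly plurisubharmonic
and $G$-bi-invariant,
and $(G^c,-\rmd f\circ\rmi)$ is $T^*G$ with its Liouville form,
see \cite{hal02}.
After rescaling $\omega$ and attaching a piece of the symplectisation,
we can glue $W$ symplectically to the end
$E=\{|\eta|\geq1\}\subset G^c$. This gives the completion
\[
\hat{W}=W\cup_ME\,.
\]
For each $b\in E$ the map $g\mapsto gb$ is homotopic in $E$ to $\iota$,
and we do not distinguish between the two.
Let $J$ be an $\omega$-tame almost complex structure on $\hat{W}$
that equals $\rmi$ on $E$.


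\subsection{Capping along a subgroup\label{subsec:cap}}

Let $K\subset G$ be a subgroup isomorphic to $S^1$ or $\SU(2)$.
Then $K^c$ is an affine quadric, namely
\[
\{a_1a_2=1\}\subset\C^2
\quad\text{or}\quad
\{\det a=1\}\subset\C^{2\times2}\,,
\]
and left multiplication extends linearly to the ambient space.
Hence $K^c$ acts on the projective closure $Q$
and on the hyperplane section $Q_{\infty}=Q\setminus K^c$.
The quotient $B=G^c/K^c$ is a smooth affine variety
homotopy equivalent to $G/K$. Define
\[
\pi\co X=G^c\times_{K^c}Q\lra B\,,
\qquad
H=G^c\times_{K^c}Q_{\infty}\,.
\]
Then $H$ is a smooth complex hypersurface with $X\setminus H=G^c$.
Replacing $\{|\eta|\leq1\}\subset X$ by $W$,
we obtain the almost complex manifold
\[
Z=\hat{W}\cup H\,.
\]


\subsection{Patching plurisubharmonic functions\label{subsec:taming}}

Every algebraic vector bundle over $B$
is a subbundle of a trivial one.
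So $X$ is a closed submanifold of some $\C^m\times\C P^N$,
with $\pi$ the first projection
and $H$ the transverse intersection with the hyperplane at infinity.
In affine coordinates $(y,z)$ put
\[
\varphi=|y|^2+\log\big(1+|z|^2\big)\,.
\]
This function is exhausting and strictly plurisubharmonic on $G^c$,
and $-\rmd(\rmd\varphi\circ\rmi)$ extends to a K\"ahler form on $X$.

We fit $\varphi$ to the filling as in \cite[Section 3.7]{bsz25},
where the construction is credited to \cite{dvl91}.
Choose $\varphi_0<\varphi_1<\varphi_2$
with $\{|\eta|\leq1\}\subset\{\varphi<\varphi_0\}$.
Let $\chi\co G^c\ra[0,1]$ be smooth, equal to $1$ on $\{\varphi\leq\varphi_1\}$
and to $0$ on $\{\varphi\geq\varphi_2\}$.
Let $\kappa$ be a smooth convex function that vanishes up to $\varphi_0$,
has $\kappa'>0$ beyond $\varphi_0$, and has $\kappa'=1$ beyond $\varphi_2$.
As $\{\varphi_1\leq\varphi\leq\varphi_2\}$ is compact,
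\[
h=\chi f+c\,\kappa(\varphi)
\]
is strictly plurisubharmonic for large $c>0$.
It equals $f$ near $\{|\eta|\leq1\}$
and $c\varphi+\mathrm{const}$ near $H$.
Therefore $\omega$ on $W$ and $-\rmd(\rmd h\circ\rmi)$ on $E$
define a symplectic form on $Z$ that tames $J$.

\begin{rem}
\label{rem:source}
The patching needs $\varphi$ to be exhausting on $G^c$.
This is why we close up $\SU(2)^c$ to a quadric,
and not to the manifold $\C P^1\times\C^d\times\C P^d$ of \cite{bsz25}.
There the disc
$\big\{\big([t:1],0,[1:0:\ldots:0]\big)\;\big|\;|t|\leq1\big\}$
misses the hypersurface $\hat{H}$.
Its boundary lies on the Lagrangian sphere,
where the non-negative function $\hat{h}$
of \cite[Section 3.7]{bsz25} vanishes.
This appears to be incompatible with
the strict plurisubharmonicity of $\hat{h}$.
We use no result of \cite{bsz25}.
\end{rem}


\subsection{Maximum principle and transversality\label{subsec:mp}}

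The function $\rho=|y|^2$ is plurisubharmonic and exhausting on $X$.
Choose $R$ with $\rho<R$ on $\{|\eta|\leq1\}$,
so that $\{\rho>R\}$ is also a subset of $Z\setminus W$.

\begin{rem}
\label{rem:mp}
A holomorphic sphere in $Z$ that misses $\Int(W)$ is a sphere in $X$.
It lies in a fibre of $\pi$, because $B$ is affine.
By the maximum principle,
$\rho$ is constant on any holomorphic sphere that meets $\{\rho>R\}$,
so such a sphere lies in a fibre as well.
In particular, the spheres that meet a given compact set
stay in a compact set, and Gromov compactness applies to them.
\end{rem}

\begin{rem}
\label{rem:positive}
Every non-constant holomorphic sphere $u$ in $Z$
satisfies $u\bullet H\geq1$.
If $u$ lies in $H$, then it lies in a fibre,
of which $H$ is a hyperplane section.
Otherwise all local intersection numbers are positive.
There is at least one intersection,
since $\hat{W}$ is symplectically aspherical.
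\end{rem}

The spheres considered below have intersection number $1$
with a component of $H$, so they are simple.
Those that meet $\Int(W)$ are Fredholm regular,
with transverse evaluation maps, for generic $J$ on $\Int(W)$.
The same holds for pairs of distinct such spheres,
and in families with finitely many parameters,
see \cite[Chapters 3 and 6]{ms12}.
Those that miss $\Int(W)$ are fibres if $K=S^1$,
and lines in fibres if $K=\SU(2)$.
For them $u^*TX$ is a sum of line bundles of non-negative degree.
So they are regular, and evaluation at a point is a submersion.
We choose $J$ generically for each moduli problem separately,
as all conclusions will be topological.

For a proper map $F\co N\ra\hat{W}$
from an oriented manifold of dimension $2n+d$, we write
\[
F^!\co H_k\hat{W}\lra H_{k+d}N
\]
for the Poincar\'e dual of pull-back in compactly supported cohomology.
It commutes with inclusions of open subsets of $\hat{W}$.
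If $d=0$, then $F_*F^!$ is multiplication by the degree.
Both facts hold with local coefficients on $\hat{W}$.


\subsection{Far points\label{subsec:far}}

There is a $b\in E$ with $GbG\subset\{\rho>R\}$.
Indeed, $\{\rho\leq R\}\cap G^c=LK^c$ for a compact set $L\subset G^c$.
Let $\nu$ be the Cartan projection of $G^c$ onto a closed Weyl chamber.
It is $G$-bi-invariant and satisfies
$|\nu(yk)-\nu(k)|\leq|\nu(y)|$, see \cite[Lemma 2.3]{kas08}.
The set $\nu(K^c)$ consists of at most two rays,
so $\nu(LK^c)$ stays within bounded distance of these rays.
The chamber has dimension at least $2$,
so we can choose $b$ with $\nu(b)\notin\nu(LK^c)$.

Let $\UU\subset E$ be the component of $b$ in the open set
\[
\big\{y\in G^c\;\big|\;GyG\subset\{\rho>R\}\big\}\,.
\]
We call its points {\bf far}.
The set $\UU$ is $G$-bi-invariant and contains $\iota(G)=Gb$.


\subsection{Pushing to infinity\label{subsec:push}}

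Define $\delta\co\C^*\ra K^c$ as the identity if $K=S^1$,
and by $\delta(z)=\diag(z^{-1},z)$ if $K=\SU(2)$. Put
\[
\Gamma=G\cdot\delta\big((0,1]\big)\,,
\qquad
\VV=\{|\eta|>1\}\setminus\Gamma\,.
\]
In the coordinates $(g,\eta)$ the set $\Gamma$ is the product of $G$ and a ray.
So $\VV$ is the product of $G$ and a contractible set.
The inclusion $\VV\ra\hat{W}$ is therefore homotopic to
the projection $\VV\ra G$ followed by $\iota$.

\begin{rem}
\label{rem:push}
Fix a real number $s_0$.
Consider a manifold of spheres $u\co\C P^1\ra Z$ with
$u\big([s_0,\infty)\big)\subset\hat{W}$ and
$u(\infty)\in H\setminus\overline{\Gamma}$.
A partition of unity gives a continuous function $r(u)>\max(s_0,0)$ with
$u\big([r(u),\infty)\big)\subset\VV$.
Let $\mu(u)\in G$ be the projection of $u\big(r(u)\big)$.
Moving the point of evaluation from $s_0$ to $r(u)$ shows that
$u\mapsto u(s_0)$ is homotopic in $\hat{W}$ to $\iota\circ\mu$.
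\end{rem}


\subsection{Moduli space of a circle\label{subsec:modcircle}}

Let $K=S^1$. Then $Q=\C P^1$,
and $H$ has two components $H_0$ and $H_{\infty}$,
both biholomorphic to $B$.
Let $A\in H_2Z$ be the class of the fibre through $b$, so that $c_1(A)=2$.
The {\bf moduli space} $\MM$ consists of
all holomorphic maps $u\co\C P^1\ra Z$ in the class $A$
with $u(0)\in H_0$ and $u(\infty)\in H_{\infty}$.
Such a sphere meets $H$ only in these two points, and transversely.
Thus $\MM$ is an oriented manifold of dimension $2n$, with maps
\[
\ev\co\MM\lra\hat{W}\,,\quad u\longmapsto u(1)\,,
\qquad
\beta\co\MM\lra B\,,\quad u\longmapsto\pi\big(u(\infty)\big)\,.
\]
By Remark \ref{rem:mp}, the only sphere with $u(1)=y\in\UU$ is $u(z)=yz$.
So $\ev$ is a diffeomorphism over $\UU$, and there $\beta=\pi\circ\ev$.
As $\overline{\Gamma}$ misses $H_{\infty}$,
Remark \ref{rem:push} gives $\ev\simeq\iota\circ\mu$.


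\subsection{Noded curves and the fundamental group\label{subsec:pi1}}

Consider the Gromov limit of a sequence in $\MM$
along which $\ev$ converges in $\hat{W}$.
By Remark \ref{rem:positive} it has at most two non-constant components.
If there is only one, the sequence converges in $\MM$,
because the three marked points have distinct images.
Otherwise we obtain a {\bf noded curve}:
two spheres $u_0$ and $u_{\infty}$ of total class $A$, joined at a point,
where $u_0$ meets $H$ once in $H_0$
and $u_{\infty}$ meets $H$ once in $H_{\infty}$.

No sphere in $X$ has these intersection numbers.
So both components meet $\Int(W)$, and neither meets $\{\rho>R\}$.
They are simple and distinct, and cannot bubble further.
Hence the noded curves form a compact manifold $\NN$ of dimension $2n-4$.
The two components define two $S^2$-bundles over $\NN$,
with evaluation maps to $Z$.
The union $\Delta$ of their images is compact and misses $\UU$,
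and $\ev$ is proper over $\hat{W}\setminus\Delta$.

\begin{prop}
\label{prop:pi1}
The map $\iota_*\co\Pi\ra\pi_1W$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\check{W}\ra\hat{W}$ be the covering that corresponds to $\iota_*\Pi$.
As $\Delta$ has codimension at least $2$,
the part of $\check{W}$ over $\hat{W}\setminus\Delta$ is connected.
Since $\ev\simeq\iota\circ\mu$, the map $\ev$ lifts to $\check{W}$,
and the lift is proper over that part.
A far point has exactly one preimage under $\ev$, and it is a regular value.
So the lift has degree $\pm1$ at one point of the fibre over it,
and degree $0$ at all others.
The degree is constant, so there are no others.
Thus $\iota_*$ is onto.

Now let $0\neq\gamma\in\Pi$.
Choose a homomorphism $\Pi\ra\Z_m$ that does not kill $\gamma$.
The integral lattice $\Lambda$ of a maximal torus maps onto $\Pi$,
and the composite $\Lambda\ra\Z_m$ lifts to $\Lambda\ra\Z$.
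As $\Lambda$ has rank at least $2$,
the kernel of the lift contains a primitive vector.
Let $K$ be the corresponding circle.
Then $\pi_*\gamma\neq0$ in $H_1B=\pi_1(G/K)$.

Represent $\iota_*\gamma$ by a loop in $Gb$,
and suppose that it bounds a disc $\phi\co D^2\ra\hat{W}$.
We may assume that $\phi$ is transverse to $\ev$
and to the evaluation maps of the two bundles over $\NN$. Then
\[
\Sigma=\big\{(u,z)\in\MM\times D^2\;\big|\;\ev(u)=\phi(z)\big\}
\]
is an oriented surface.
Its boundary is one circle, on which $\beta$ represents $\pi_*\gamma$.

The disc meets only finitely many noded curves.
Their intersections with $H_{\infty}$
project to finitely many points of $B$.
Cover these points by small disjoint open balls.
By Gromov compactness, the part of $\Sigma$
that $\beta$ maps to the complement of the balls is compact.
Choose a compact subsurface of $\Sigma$
that contains this part and $\partial\Sigma$ in its relative interior.
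It is a homology between $\pi_*\gamma$ and loops in the balls.
Hence $\pi_*\gamma=0$, a contradiction.
\end{proof}


\subsection{Central circles and reduction\label{subsec:central}}

The group $G$ has a finite cover $G'$
that is the product of a torus and a simply connected group.
By Proposition \ref{prop:pi1}, the corresponding cover of $W$
is a symplectically aspherical filling of $ST^*G'$,
and it suffices to prove (a) for this filling.
So assume $G=G'$.

Suppose that the torus is non-trivial,
and take for $K$ one of its circle factors.
A meridian of $H_0$ represents $\pm\iota_*[K]$ in $\pi_1W$,
which is non-zero by Proposition \ref{prop:pi1}.
The component $u_0$ of a noded curve
would provide a null-homotopy of this meridian.
So there are no noded curves, and $\ev$ is proper of degree $1$.

In homology with coefficients in $\Z\Pi$ we obtain
\[
\iota_*\mu_*\ev^!=\ev_*\ev^!=\id\,,
\]
so $\iota_*$ is onto.
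On the other hand, $\ev$ is a diffeomorphism over $\UU\supset Gb$.
Therefore $\mu_*\ev^!\iota_*$ is induced by $\mu\circ\ev^{-1}\circ\,\iota$.
This map sends $g$ to the $G$-component of $gbr$,
where $r>0$ depends continuously on $g$,
so it is homotopic to the identity of $G$.
Hence $\iota_*$ is also injective,
and $\iota$ is a homotopy equivalence.

It remains to prove (a) for simply connected $G$.
We continue at the beginning of Section \ref{sec:quadrics}.


\section{A family of quadrics\label{sec:quadrics}}

From now on $G$ is simply connected, hence $2$-connected.
By Proposition \ref{prop:pi1}, $W$ is simply connected.
Circles no longer exclude noded curves, so we turn to $\SU(2)$.
Let $K\cong\SU(2)$ be the subgroup that belongs to
the highest root of a simple factor of $G$.
It generates $H_3$ of that factor, see \cite{bs58}.
Put $S=\delta(S^1)$, and let $\F=\Z_p$ for a prime $p$.
We will establish three facts.
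\begin{itemize}
\item[(i)] There are an oriented $2n$-manifold $\MM$
and a proper map $\ev\co\MM\ra\hat{W}$ of degree $1$,
see Section \ref{subsec:lines}.
\item[(ii)] There are a principal $\C^*$-bundle
$\pr\co\widetilde{\MM}\ra\MM$
and a bundle map $w$ from it to a principal $\C^*$-bundle $V^{\times}\ra P(V)$
that is homotopy equivalent to $G\ra G/S$.
Under $V^{\times}\simeq G$ we have $\ev\circ\pr\simeq\iota\circ w$,
see Section \ref{subsec:leading}.
\item[(iii)] The class $\iota_*[K]\in H_3(W;\F)$ is non-zero,
see Sections \ref{subsec:products}--\ref{subsec:survives}.
\end{itemize}
Granting these, we finish the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We use coefficients in $\F$.
  By (iii) there is an $\bar{x}\in H^3\hat{W}$
  such that $x=\iota^*\bar{x}$ evaluates to $1$ on $K$.
  As $G$ is $2$-connected,
  $H^2(G/S)$ is spanned by the Euler class $e$ of $G\ra G/S$.
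  Both $e$ and the integral of $x$ over the fibres of $G\ra G/S$
  evaluate to $\pm1$ on the sphere $K/S$.
  So this integral equals $\pm e$.
  By (ii), the Euler class of $\pr$ is therefore
  \[
  \pm\pr_!w^*x=\pm\pr_!\pr^*\ev^*\bar{x}=0\,,
  \]
  where $\pr_!$ denotes integration over the circle in the fibre.
  The Gysin sequence shows that
  $\pr_*\co H_*\widetilde{\MM}\ra H_*\MM$ is onto.
  By (i), $\ev_*$ is onto as well.
  Since $\ev_*\pr_*=\iota_*w_*$, the map $\iota_*\co H_*G\ra H_*W$ is onto.

  By Poincar\'e--Lefschetz duality, the image of $H_*M$ in $H_*W$
  has half the dimension of $H_*M$. Hence
  \[
  \dim H_*W\geq\tfrac12\dim H_*\big(G\times S^{n-1}\big)=\dim H_*G\,,
  \]
  and $\iota_*$ is an isomorphism.
  This holds for every prime $p$,
  so $\iota$ induces an isomorphism in integral homology.
  Both $G$ and $W$ are simply connected, which proves (a).
  Parts (b) and (c) follow by Section \ref{subsec:hcob}.
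\end{proof}

The rest of this section supplies (i)--(iii).


\subsection{Lines on the quadric\label{subsec:lines}}

We have
$Q=\{[a:s]\mid\det a=s^2\}\subset\C P^4$ and $Q_{\infty}=\{s=0\}$.
Let $e_1,e_2$ be the standard basis of $\C^2$. The line
\[
\ell_0=\big\{[a:0]\;\big|\;ae_1=0\big\}\subset Q_{\infty}
\]
is invariant under left multiplication.
It defines a submanifold $\ell=G^c\times_{K^c}\ell_0$ of $H$,
of complex codimension $2$ in $X$.
Through each $y\in G^c$ passes exactly one line
that lies in a fibre of $\pi$ and meets $\ell$, namely
\[
z\longmapsto y\begin{pmatrix}1&z\\0&1\end{pmatrix}\,.
\]
Indeed, the first column is constant along such a line.
Since the determinant is constant too,
the second column changes by multiples of the first.

Let $A\in H_2Z$ be the class of this line for $y=b$.
Then $A\cdot H=1$ and $c_1(A)=3$.
Let $\widetilde{\MM}$ be the space of holomorphic maps $u\co\C P^1\ra Z$
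in the class $A$ with $u(\infty)\in\ell$ and $u(\C P^1)\not\subset H$.
Such a sphere meets $H$ only at $\infty$, and transversely.
By Section \ref{subsec:mp},
$\widetilde{\MM}$ is an oriented manifold of dimension $2n+2$.
The group $\C^*$ acts freely and properly by $u\mapsto u(c\,\cdot\,)$.
Let $\pr\co\widetilde{\MM}\ra\MM$ be the quotient map, and define
\[
\ev\co\MM\lra\hat{W}\,,\quad[u]\longmapsto u(0)\,,
\qquad
\beta\co\MM\lra B\,,\quad[u]\longmapsto\pi\big(u(\infty)\big)\,.
\]

Consider a sequence in $\MM$ along which $\ev$ converges in $\hat{W}$,
and pass to a Gromov limit with the marked points $0$ and $\infty$.
By Remark \ref{rem:positive} and $A\cdot H=1$,
the limit has exactly one non-constant component.
One marked point is mapped to $\hat{W}$ and the other to $H$.
So there are no constant components, and the limit belongs to $\MM$.
Thus $\ev$ is proper.

By Remark \ref{rem:mp}, the spheres through far points
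are the lines displayed above.
So $\ev$ is a diffeomorphism over $\UU$, and there $\beta=\pi\circ\ev$.
In particular $\ev$ has degree $1$ for a suitable orientation.
This proves (i).


\subsection{The leading coefficient\label{subsec:leading}}

Let $V=G^c\times_{K^c}\C^2$, a vector bundle over $B$,
and let $V^{\times}$ be the complement of its zero section. The map
\[
v\co G^c\lra V^{\times}\,,\quad y\longmapsto[y,e_2]\,,
\]
is a bundle with fibre $\C$,
and $v\big(y\delta(c)\big)=c\,v(y)$ for $c\in\C^*$.
So $v$ restricts to a homotopy equivalence
from $G\ra G/S$ to the $\C^*$-bundle $V^{\times}\ra P(V)$.

Let $u\in\widetilde{\MM}$.
Trivialise $G^c\ra B$ near $\beta[u]$.
For large $|z|$ the fibre component of $u(z)$
is a matrix $za_1+O(1)$ with $a_1\neq0$,
because $u$ is transverse to $H$.
The condition $u(\infty)\in\ell$ says that $a_1e_1=0$.
Hence $a_1e_2\neq0$, and
\[
w(u)=\lim_{z\ra\infty}z^{-1}v\big(u(z)\big)
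\]
exists in $V^{\times}$.
The convergence is locally uniform in $u$,
and $w\big(u(c\,\cdot\,)\big)=c\,w(u)$.
So $w$ is a map of principal $\C^*$-bundles.

The closure of $\Gamma$ meets $H$
in the $G$-orbit of $[\diag(1,0):0]$, which is disjoint from $\ell$.
Remark \ref{rem:push} with $s_0=0$ gives $\ev\circ\pr\simeq\iota\circ\mu$.
In $G^c$ the map $\mu$ is homotopic to $u\mapsto u\big(r(u)\big)$.
Rescaling by $r(u)^{-1}$, and then following $s^{-1}v\big(u(s)\big)$
from $s=r(u)$ to $s=\infty$, shows that $v\circ\mu\simeq w$.
This proves (ii).


\subsection{Products\label{subsec:products}}

Suppose that $G$ has at least two simple factors.
Apply Section \ref{subsec:lines} to a subgroup $K'\cong\SU(2)$
of a factor that does not contain $K$.
The resulting map $\ev$ is a diffeomorphism over $\UU$,
and there $\beta=\pi\circ\ev$. Hence
\[
\beta_*\ev^!\iota_*[K]=\pi_*[K]\in H_3\big(G/K';\F\big)\,.
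\]
This class is non-zero,
because the factor containing $K$ is also a factor of $G/K'$.
So (iii) holds in this case.
From now on $G$ is simple.


\subsection{Moving the subgroup\label{subsec:family}}

Let $C$ be the centraliser of $S$.
It is connected, and $T=G/C$ is a closed oriented flag manifold.
The group $C$ is generated by a maximal torus
and the subgroups of the roots orthogonal to the highest root.
These subgroups commute with $K$.
So $C$ normalises $K$, and acts on it
as conjugation by diagonal matrices.
This action extends to $Q$ and preserves $\ell_0$.
Therefore conjugation by $C$ extends from $G^c$ to $X$
and preserves $H$ and $\ell$.

For $t=gC\in T$ put $K_t=gKg^{-1}$.
The map $[g,y]\mapsto(gyg^{-1},gC)$ identifies
$G\times_CG^c$ with $G^c\times T$.
Since conjugation preserves $E$, we can form the smooth bundle
\[
\big(\hat{W}\times T\big)\cup\big(G\times_CH\big)\lra T\,.
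\]
Its fibre over $t$ is the manifold $Z_t$
obtained by capping $\hat{W}$ along $K_t$.
The fibres carry smoothly varying almost complex structures,
all equal to $J$ on $\hat{W}$.
They also carry submanifolds $\ell_t$
and classes $A_t$, represented by the lines through $b$.
The functions $\varphi$ and $\rho$ are transported to $Z_t$
by conjugation with $g$, smoothly in $t$ over a local section of $G\ra T$.
As $f$ and $\UU$ are invariant under conjugation,
Sections \ref{subsec:taming}--\ref{subsec:far} apply to every $Z_t$,
locally uniformly in $t$ and with the same set $\UU$.

Let $\MM_T$ be the union over $t\in T$
of the moduli spaces of Section \ref{subsec:lines}.
For generic $J$ it is an oriented manifold of dimension $2n+\dim T$.
The compactness argument of that section
and the compactness of $T$ show that $\ev\co\MM_T\ra\hat{W}$ is proper.
Over $\UU$ this map is the projection $\UU\times T\ra\UU$.

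The maps $\beta$ combine to a map from $\MM_T$ to
$\{(yK_t^c,t)\mid y\in G^c,\,t\in T\}$.
On $\UU\times T$ it is given by $(y,t)\mapsto(yK_t^c,t)$.
Its target is homotopy equivalent to the base of the $S^3$-bundle
\[
q\co G\times T\lra B_T=\big\{(gK_t,t)\;\big|\;g\in G,\,t\in T\big\}\,.
\]
It follows that
\begin{equation}
\label{eq:transfer}
\beta_*\ev^!\iota_*[K]=\pm\,q_*\big([K]\times[T]\big)
\in H_*(B_T;\F)\,.
\end{equation}
The right-hand side does not involve the filling.
We have to show that it is non-zero.


\subsection{A generating variety\label{subsec:generating}}

Consider the $S^3$-bundle
\[
\KK=\big\{(k,t)\in G\times T\;\big|\;k\in K_t\big\}\lra T\,.
\]

\begin{prop}
\label{prop:generating}
There is a class $y\in H^j(G;\F)$ with $j>3$
whose pull-back to $\KK$ is non-zero.
\end{prop}

\begin{proof}
We use coefficients in $\Z_{(p)}$.
Let $j>3$ be minimal with $H_jG\neq0$. It exists because $n>3$.
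As $H_3K\ra H_3G$ is an isomorphism,
we have $H_i(G,K)=0$ for $i<j$ and $H_j(G,K)=H_jG$.
By the $p$-local Hurewicz theorem, $H_j(G,K)$ is generated by
$\pi_j(G,K)=\pi_{j-1}(\Omega G,\Omega K)$.
So the homology suspension $H_{j-1}(\Omega G,\Omega K)\ra H_j(G,K)$ is onto.

The ring $H_*\Omega K$ is polynomial on a class of degree $2$,
which maps to one of the polynomial generators of $H_*(\Omega G;\Q)$.
Hence $H_*\Omega K\ra H_*\Omega G$ is injective,
and $H_{j-1}\Omega G\ra H_{j-1}(\Omega G,\Omega K)$ is onto.
Thus the suspension
\[
\sigma\co H_{j-1}\Omega G\lra H_jG
\]
is onto.

Let $\Theta\subset\Omega G$ be the Schubert variety of algebraic loops
attached to the coroot of the highest root.
By a theorem of Littig--Mitchell \cite{lm11},
the image of $H_*(\Theta;\Z)$ generates
the Pontryagin ring $H_*(\Omega G;\Z)$.
Since $\sigma$ vanishes on decomposable classes,
it maps $H_{j-1}\Theta$ onto $H_jG$.

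The variety $\Theta$ is the union of the constant loop
and a complex line bundle over the conjugacy class $T$ of the loop $\delta|_{S^1}$.
The fibre over $\delta|_{S^1}$ consists of loops in $K$,
and its closure is a $2$-sphere.
So $\Theta$ is obtained from the $S^2$-bundle $\Theta'=G\times_CS^2$
by collapsing the section of constant loops.
This section is a retract of $\Theta'$,
so $H_*\Theta'\ra H_*\Theta$ is onto.
The loops in the fibre of $\Theta'$ over $t$ lie in $K_t$.
Hence the evaluation map $S^1\times\Theta'\ra G$,
which computes $\sigma$, factors through $\KK$.

We conclude that $H_j\KK\ra H_jG$ is onto.
Since $H_jG\otimes\F$ is a non-zero subspace of $H_j(G;\F)$,
the proposition follows.
\end{proof}


\subsection{The subgroup survives\label{subsec:survives}}

We return to coefficients in $\F$.
Let $x\in H^3G$ evaluate to $1$ on $K$, and let $y$ be as in
Proposition \ref{prop:generating}.
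Regard both as classes on $G\times T$.
The class $x$ restricts to a generator on every fibre of $q$.
So we can normalise integration over the fibres by
$q_!(q^*\alpha\cup x)=\alpha$.

Let $\theta\in H^{j-3}T$ be the integral of $y$
over the fibres of $\KK\ra T$.
If $\theta$ were zero, the Gysin sequence would show that
$y|_{\KK}$ is pulled back from $T$.
As $y$ vanishes on the section $\{1\}\times T$,
this would give $y|_{\KK}=0$.
Hence $\theta\neq0$.
The bundle $\KK\ra T$ is the pull-back of $q$ along $t\mapsto(K_t,t)$.
So $\theta$ is the restriction of $q^*q_!y$ to $\{1\}\times T$.

The class $y-q^*q_!y\cup x$ lies in the kernel of $q_!$.
By the Gysin sequence it equals $q^*\alpha$ for some $\alpha\in H^jB_T$.
Restrict to $K\times T$.
There $y$ vanishes because $j>3$,
and $x$ annihilates all classes of positive degree on $K$. Therefore
\[
q^*\alpha|_{K\times T}=\pm\,x\times\theta\,.
\]
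By Poincar\'e duality there is a $\theta'\in H^*T$ with
$\langle\theta\cup\theta',[T]\rangle\neq0$.
Pulling $\theta'$ back to $B_T$, we find
\[
\big\langle\alpha\cup\theta',\,q_*\big([K]\times[T]\big)\big\rangle
=\pm\big\langle\theta\cup\theta',[T]\big\rangle\neq0\,.
\]
By \eqref{eq:transfer}, the class $\iota_*[K]$ is non-zero.
This proves (iii).
\hfill Q.E.D.


\begin{thebibliography}{99}

\bibitem{bgz19}
K. Barth, H. Geiges, K. Zehmisch,
The diffeomorphism type of symplectic fillings,
\emph{J. Symplectic Geom.} {\bf 17} (2019), 929--971.

\bibitem{bsz25}
J. Bimmermann, B. Stratmann, K. Zehmisch,
Fitting without fittings, arXiv:2506.07525.

\bibitem{bs58}
R. Bott, H. Samelson,
Applications of the theory of Morse to symmetric spaces,
\emph{Amer. J. Math.} {\bf 80} (1958), 964--1029.

\bibitem{bgm22}
J. Bowden, F. Gironella, A. Moreno,
Bourgeois contact structures: tightness, fillability and applications,
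\emph{Invent. Math.} {\bf 230} (2022), 713--765.

\bibitem{dvl91}
J. Duval,
Convexit\'e rationnelle des surfaces lagrangiennes,
\emph{Invent. Math.} {\bf 104} (1991), 581--599.

\bibitem{gkz23}
H. Geiges, M. Kwon, K. Zehmisch,
Diffeomorphism type of symplectic fillings of unit cotangent bundles,
\emph{J. Topol. Anal.} {\bf 15} (2023), 683--705.

\bibitem{hal02}
B. C. Hall,
Geometric quantization and the generalized Segal--Bargmann transform
for Lie groups of compact type,
\emph{Comm. Math. Phys.} {\bf 226} (2002), 233--268.

\bibitem{hep10}
R. Hepworth,
String topology for Lie groups,
\emph{J. Topol.} {\bf 3} (2010), 424--442.

\bibitem{kas08}
F. Kassel,
Proper actions on corank-one reductive homogeneous spaces,
\emph{J. Lie Theory} {\bf 18} (2008), 961--978.

\bibitem{ko26}
M. Kwon, T. Oba,
Symplectic fillings of unit cotangent bundles of spheres and applications,
\emph{Adv. Math.} {\bf 486} (2026), 110748.

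\bibitem{kz19}
M. Kwon, K. Zehmisch,
Fillings and fittings of unit cotangent bundles of odd-dimensional spheres,
\emph{Q. J. Math.} {\bf 70} (2019), 1253--1264.

\bibitem{lm11}
P. J. Littig, S. A. Mitchell,
Generating varieties for affine Grassmannians,
\emph{Trans. Amer. Math. Soc.} {\bf 363} (2011), 3717--3731.

\bibitem{mcd91}
D. McDuff,
Symplectic manifolds with contact type boundaries,
\emph{Invent. Math.} {\bf 103} (1991), 651--671.

\bibitem{ms12}
D. McDuff, D. Salamon,
\emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed.,
Amer. Math. Soc., Providence, RI (2012).

\bibitem{mil66}
J. Milnor,
Whitehead torsion,
\emph{Bull. Amer. Math. Soc.} {\bf 72} (1966), 358--426.

\bibitem{oli88}
R. Oliver,
\emph{Whitehead Groups of Finite Groups},
Cambridge University Press, Cambridge (1988).

\bibitem{ss12}
P. Seidel, J. P. Solomon,
Symplectic cohomology and $q$-intersection numbers,
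\emph{Geom. Funct. Anal.} {\bf 22} (2012), 443--477.

\bibitem{sta65}
J. Stallings,
On infinite processes leading to differentiability in the complement of a point,
in: \emph{Differential and Combinatorial Topology},
Princeton University Press, Princeton, NJ (1965), 245--254.

\bibitem{wen10}
C. Wendl,
Strongly fillable contact manifolds and $J$-holomorphic foliations,
\emph{Duke Math. J.} {\bf 151} (2010), 337--384.

\bibitem{zhou26}
Z. Zhou,
Symplectic $\C P^n$ recognition and filling rigidity
via Rabinowitz Floer homology, arXiv:2611.23833.

\end{thebibliography}

\end{document}
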